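\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{i}}
\newcommand{\al}{\bm{\alpha}}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{Linear independence of multiple polylogarithm values of all weights}
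\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the values at an algebraic point $\beta$ of the multiple polylogarithms attached to fixed algebraic numbers $\alpha_1,\dots,\alpha_m$.
Using the recent period theorem for mixed Tate motives, we show that, for all but finitely many $\beta$, the complex values of all weights are linearly independent over $\Qb$ as soon as the $m$ logarithms among them are linearly independent over $\Q$.
In weight at most $r$, it suffices that the height of $\beta$ exceed an explicit bound linear in $m+r$.
A separate argument, valid at every place and independent of the period theorem, improves the known $p$-adic criterion in large weight.
\end{abstract}

\section{Introduction}
Multiple polylogarithms are iterated integrals of logarithmic forms on a punctured projective line, and their values at algebraic points are periods of mixed Tate motives (cf.~\cite{DG,Gon}).
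The functions satisfy no linear relation, but their values sometimes do, as the evaluations of Euler and Landen at $1/2$ show.
In this paper we fix the punctures and determine, up to a finite set, the algebraic points at which a relation of any weight occurs.
As a corollary, we obtain the algebraic independence of classical polylogarithms at several points.

\medskip

The usual approach to such questions is Pad\'e approximation.
It was applied to polylogarithms by E.~M.~Nikishin \cite{Ni}, M.~Hata \cite{Ha}, and S.~David, N.~Hirata-Kohno and M.~Kawashima \cite{DHK}, and to multiple polylogarithms by V.~N.~Sorokin \cite{So}.
The closest result to ours is the criterion of Kawashima \cite{Ka}, which treats any number of punctures over any number field.
It requires the height of the point to be exponential in the weight and to come almost entirely from one place.
The theory of $G$-functions of E.~Bombieri \cite{Bo} and Y.~Andr\'e \cite{An}, made explicit by M.~Orr \cite{Orr}, also needs a large height and a bound on the weight.
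The holonomy bounds of F.~Calegari, V.~Dimitrov and Y.~Tang \cite{CDT} go further for particular values of low weight.

In December 2026, OpenAI \cite{OAI} released a general theorem on algebraic relations among periods, and Goel \cite{Goel} obtained Grothendieck's period conjecture for mixed Tate motives over every number field (see also \cite{Li}).
By this period theorem, every relation among our complex values is motivic.
It does not say at which points motivic relations occur, and each weight brings new possibilities for them.

\medskip

The paper has two parts. The first solves this motivic problem up to a finite set.
In bounded weight, we use the places of a number field as elements of the motivic Lie algebra, which reduces the question to an inequality between heights (Proposition~\ref{bounded}).
This extends to higher weight the bounded height theorem of Bombieri, D.~Masser and U.~Zannier \cite{BMZ} for lines.
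To treat all weights at once (Proposition~\ref{all}), we first apply a theorem of G.~Maurin \cite{Ma}.
In the remaining case, a relation forces a single-valued iterated integral to vanish at every Galois conjugate of the point.
Rolle's theorem controls these zeros independently of the weight, and equidistribution gives a contradiction.
The passage to a limiting height with real exponents is in the spirit of L.~DeMarco and N.~M.~Mavraki \cite{DM}.

The second part deals with an arbitrary place, by an interpolation determinant of the kind used in \cite{CDT}.
The resulting inequality has the shape of Bombieri's \cite{Bo}.
Its new features are that the rank is replaced by roughly its square root, and that the error term does not depend on the weight.

\medskip

The period theorem is at present available only in preprints, and we have not checked its proof.
We state it as Theorem~\ref{period} and use it once, to pass from motivic periods to complex numbers.
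Theorems~\ref{main} and~\ref{explicit} and Corollary~\ref{cor} rely on it.
Propositions~\ref{bounded} and~\ref{all} and Theorem~\ref{local} do not.

\section{Notation and the statement of the main results}
Let $K\subset\Qb\subset\C$ be a number field.
Its absolute values $|\cdot|_v$ are normalized so that the product formula holds without multiplicities and the absolute logarithmic height is
\[
h(\bm x)=\sum_v h_v(\bm x),\qquad h_v(\bm x)=\log H_v(\bm x),\qquad H_v(\bm x)=\max\{1,|x_1|_v,|x_2|_v,\dots\}.
\]
We fix $\al=(\alpha_1,\dots,\alpha_m)\in(K^\times)^m$ with distinct coordinates, and put
\[
\alpha_0=0,\qquad X=\mathbb{A}^1\setminus\{\alpha_0,\dots,\alpha_m\},\qquad \eta=h(\al)+\log2 .
\]

\begin{definition}
For positive integers $\bm s=(s_1,\dots,s_k)$ and $\bm a=(\alpha_{i_1},\dots,\alpha_{i_k})$ with $1\le i_j\le m$, we set
\begin{equation}\label{series}
f_{\bm s,\bm a}(z)=\Li_{\bm s}\Bigl(\frac{\alpha_{i_1}}{\alpha_{i_2}},\dots,\frac{\alpha_{i_k}}{z}\Bigr)
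=\sum_{0<n_1<\dots<n_k}\frac{\alpha_{i_1}^{n_1}\alpha_{i_2}^{n_2-n_1}\cdots\alpha_{i_k}^{n_k-n_{k-1}}}{n_1^{s_1}\cdots n_k^{s_k}\,z^{n_k}} .
\end{equation}
Its \emph{weight} is $s_1+\dots+s_k$. The series converges for $|z|_v>\max_i|\alpha_i|_v$.
For any $\beta\in X(\C)$, the complex values $f_{\bm s,\bm a}(\beta)$ are defined by analytic continuation along one arbitrary path, the same for all $(\bm s,\bm a)$.
\end{definition}

There are $M=(m+1)^r-1$ such functions of weight at most $r$.
Kawashima's theorem \cite[Theorem~2.2]{Ka} states that $1$ and their values in $K_{v_0}$ are linearly independent over $K$ if $\beta\in K$, $|\beta|_{v_0}>H_{v_0}(\al)$ and
\begin{align}\label{Kaw}
(M+1)h_{v_0}(\beta)-Mh(\beta)>{}&M\Bigl(\eta+r+\frac1m\sum_{i=1}^mh(\alpha_i)\Bigr)\\
&+h_{v_0}(\al)+\frac{r(r+1)}2\log(m+1)+r.\nonumber
\end{align}
Our main result has no condition on the weight, or on the size or the degree of $\beta$.

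\begin{theorem}\label{main}
There is a finite set $\mathcal E$, depending only on $\al$, such that for every $\beta\in X(\Qb)\setminus\mathcal E$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] The logarithms $\Li_1(\alpha_1/\beta),\dots,\Li_1(\alpha_m/\beta)$ are linearly independent over $\Q$.
\item[\rm(b)] The complex numbers $f_{\bm s,\bm a}(\beta)$ of all weights, together with $1$, are linearly independent over $\Qb$.
\end{enumerate}
Both hold whenever $h(\beta)$ exceeds a constant depending only on $\al$.
\end{theorem}

In bounded weight there is an explicit criterion.

\begin{theorem}\label{explicit}
Let $r\ge1$ and $\beta\in\Qb$. Assume
\begin{equation}\label{cond}
h(\beta)>(m+4r-3)\,\eta+\log2 .
\end{equation}
Then $1$ and the $M$ complex numbers $f_{\bm s,\bm a}(\beta)$ of weight at most $r$ are linearly independent over $\Qb$.
\end{theorem}

Condition \eqref{Kaw} implies \eqref{cond}. Indeed, its left side is at most $h(\beta)$, its right side is at least $M(1+1/m)\eta+\log2$, and $M(1+1/m)=\sum_{j=1}^r(m+1)^j\ge m+4r-3$.
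Thus Theorem~\ref{explicit} contains the Archimedean case of Kawashima's theorem.

\begin{corollary}\label{cor}
If $\beta\in X(\Qb)\setminus\mathcal E$, the numbers $\Li_s(\alpha_i/\beta)$ with $s\ge2$ and $1\le i\le m$ are algebraically independent.
If \eqref{cond} holds, so are those with $1\le s\le r$ and $1\le i\le m$.
\end{corollary}

For an arbitrary place, we put
\[
\mu=(m+1)^{\lfloor r/2\rfloor}+\frac{(m+1)^{\lceil r/2\rceil}-1}{m}\le3\sqrt{M+1}.
\]

\begin{theorem}\label{local}
There is an effectively computable absolute constant $C$ with the following property.
Let $v_0$ be any place of $K$, and let $\beta\in K$ satisfy $|\beta|_{v_0}>H_{v_0}(\al)$ and
\begin{equation}\label{condv}
h_{v_0}(\beta)>\Bigl(1-\frac1\mu\Bigr)h(\beta)+C\sqrt{m\,\eta\,h(\beta)} .
\end{equation}
Then $1$ and the $M$ values $f_{\bm s,\bm a}(\beta)\in K_{v_0}$ of weight at most $r$ are linearly independent over $K$.
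\end{theorem}

When $h_{v_0}(\beta)=h(\beta)$, condition \eqref{condv} holds as soon as $h(\beta)>9C^2m\eta(M+1)$, whereas \eqref{Kaw} requires $h(\beta)>rM$.
In general, \eqref{Kaw} implies \eqref{condv} once $r$ exceeds an absolute multiple of $m\eta$. For small $r$, the constants in \eqref{Kaw} may be better.

\begin{remark}
Section~\ref{examples} shows that neither $\mathcal E$ nor (a) can be removed from Theorem~\ref{main}, and that the coefficient of $\eta$ in \eqref{cond} cannot be smaller than $m$ when $m\ge2$.
We do not know whether the dependence on $r$ in \eqref{cond} is necessary, and we do not prove a $p$-adic analogue of Theorem~\ref{main}.
\end{remark}

\noindent\textbf{Outline of the article.}
Section~\ref{motivic} reduces the complex case to the surjectivity of a linear map $\kappa$.
We prove this surjectivity in bounded weight in Section~\ref{heights}, and in all weights in Section~\ref{allweights}.
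Section~\ref{determinants} constructs the determinant used for Theorem~\ref{local}, and Section~\ref{estimates} bounds it at each place.
The main results are deduced in Section~\ref{proofs}, and Section~\ref{examples} gives examples of relations.

\section{Motivic iterated integrals}\label{motivic}
Let $\omega_i=dz/(z-\alpha_i)$ for $0\le i\le m$, and identify $c\in\R^{m+1}$ with $\sum c_i\omega_i$.
Let $T=\R\langle e_0,\dots,e_m\rangle$ be the free algebra on the dual basis, graded by length, and let $\ff\subset T$ be the free Lie algebra.
Tensors in the $\omega_i$ are written as words and paired with $T$ by $\pr{\ ,\ }$.
A hat denotes completion with complex coefficients.

Put $\Omega=\sum e_i\omega_i$. Let $Y(z)\in\widehat T$ be the solution of $dY=Y\Omega$ with $Y(z)z^{-(e_0+\dots+e_m)}\to1$ as $z\to+\infty$, and let $I(w)=\pr{w,Y}$.
We use the letters $x_0=-\omega_0$ and $x_i=\omega_0-\omega_i$ for $1\le i\le m$, and call a word \emph{admissible} if it does not begin with $x_0$.
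Differentiating \eqref{series} gives
\[
f_{\bm s,\bm a}=I\bigl(x_{i_1}x_0^{s_1-1}\cdots x_{i_k}x_0^{s_k-1}\bigr).
\]
Order the letters by $x_1<\dots<x_m<x_0$.
The Lyndon words form a basis of the graded dual of $\ff$.
Those different from $x_0$ freely generate the shuffle algebra spanned by the admissible words (see \cite{Re}).

Let $\beta\in X(\Qb)$ and $F=K(\beta)$.
Let $\mathbb G_m\ltimes U_F$ be the Tannaka group of mixed Tate motives over $F$ for the canonical fibre functor, and put $\mathcal A=\mathcal O(U_F)$.
The real graded Lie algebra of $U_F$ is $\fu=\bigoplus_{n\ge1}\fu_n$, where
\[
\fu_n=\mathrm{Hom}\bigl((\mathcal A_{>0}/\mathcal A_{>0}^2)_n,\R\bigr),\qquad \fu_1=\mathrm{Hom}(F^\times,\R).
\]
We use the following standard facts about the motivic torsor of paths from the unit tangent vector at $\infty$ to $\beta$ (see \cite{DG,Gon,Br2}). Paths are composed from left to right.

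\begin{enumerate}
\item[(M1)] The algebra $\mathcal H$ of effective motivic periods is a graded polynomial algebra over $\Q$, and $\mathcal A$ is its quotient by the motivic $2\pi\sqrt{-1}$, which has degree one.
Each path gives a graded homomorphism $I^{\mathfrak m}$ from the shuffle algebra to $\mathcal H$ such that $\mathrm{per}\,I^{\mathfrak m}(w)=I(w)(\beta)$.
We write $I^{\mathfrak a}(w)$ for the image in $\mathcal A$.
\item[(M2)] The group $U_F(\C)$ acts on $\widehat T$ by $g\cdot p=\theta_g(p)\gamma(g)$.
Here $\gamma(g)$ is group-like and $\pr{w,\gamma(g)}=I^{\mathfrak a}(w)(g)$.
The Hopf algebra automorphism $\theta_g$ is the action on loops at $\infty$, and depends only on the image of $g$ in $U_K$.
Accordingly, $\sigma\in\fu_n$ acts on $T$ by
\[
\sigma\cdot p=\delta_\sigma(p)+p\,\kappa(\sigma),
\]
where $\delta_\sigma$ is a derivation of degree $n$ preserving $\ff$, and $\kappa(\sigma)\in\ff_n$.
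\item[(M3)] For $\nu\in\fu_1$ we have
\[
\kappa(\nu)=\sum_i\nu(\beta-\alpha_i)e_i,\qquad \delta_\nu(e_i)=\sum_{j\ne i}\nu(\alpha_i-\alpha_j)[e_j,e_i].
\]
\end{enumerate}

We use the period theorem in the following form.

\begin{theorem}[\cite{Goel}; see also \cite{OAI}]\label{period}
For every number field $F\subset\C$, the period map $\mathcal H\otimes_\Q\Qb\to\C$ is injective.
\end{theorem}

\begin{proposition}\label{transfer}
Let $1\le r\le\infty$, and assume $\kappa(\fu_n)=\ff_n$ for all integers $n$ with $2\le n\le r$.
Then the numbers $I(w)(\beta)$, for the Lyndon words $w$ of length between $2$ and $r$, are algebraically independent.
If moreover {\rm(a)} of Theorem~$\ref{main}$ holds, they remain so after adjoining the $\Li_1(\alpha_i/\beta)$.
In that case $1$ and the $f_{\bm s,\bm a}(\beta)$ of weight at most $r$ are linearly independent over $\Qb$.
\end{proposition}
\begin{proof}
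We have $\pr{w,\kappa(\sigma)}=\sigma(I^{\mathfrak a}(w))$.
Hence the $I^{\mathfrak a}(w)$ in question are linearly independent modulo $\mathcal A_{>0}^2$, and the $I^{\mathfrak m}(w)$ are linearly independent modulo $\mathcal H_{>0}^2$.
Under (a), the $I^{\mathfrak m}(x_i)$ with $i\ge1$ are linearly independent in $\mathcal H_1$.
Homogeneous elements of a graded polynomial algebra which are linearly independent modulo products are algebraically independent.
Theorem~\ref{period} gives the first two assertions, and the last follows from the structure of the shuffle algebra recalled above.
\end{proof}

We also need F.~Brown's single-valued iterated integrals \cite{Br1,Br2}. We include the construction to fix the conventions.

\begin{lemma}\label{sv}
To each $K$-embedding $\iota:F\to\C$ one can attach $s_\iota\in U_F(\C)$, with degree one part $2\log|\iota(\cdot)|$, so that $\theta=\theta_{s_\iota}$ is independent of $\iota$ and $\gamma(s_\iota)=\mathcal L(\iota\beta)$.
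Here $\mathcal L:X(\C)\to\widehat T$ is single-valued and group-like, its degree one part is $2\sum\log|z-\alpha_i|\,e_i$, and
\[
d\mathcal L=\mathcal L\,\Omega+\theta(\overline\Omega)\,\mathcal L .
\]
Near a puncture with local parameter $t$, each coefficient of $\mathcal L$ is a polynomial in $\log|t|$ with real analytic coefficients.
\end{lemma}
\begin{proof}
Let $P_\iota$ be the comparison isomorphism from the Betti realization for $\iota$ to the canonical realization, and let $\epsilon$ act by $(-1)^n$ in degree $n$.
Put $s_\iota=P_\iota\overline{P_\iota}^{\,-1}\epsilon$. It lies in $U_F(\C)$, and its image in $U_K(\C)$ is independent of $\iota$.
Since $P_\iota$ sends a path to the corresponding value of $Y$, we have $s_\iota\cdot\epsilon\overline{Y(\iota\beta)}=Y(\iota\beta)$.
Thus we may take $\mathcal L=\theta(\epsilon\overline Y)^{-1}Y$.
The same identity for loops shows that $\mathcal L$ is single-valued, and differentiation gives the equation.
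Near a puncture, $Y=Z\,t^{N}Y_0(t)$ with $Z$ constant and $Y_0$ holomorphic.
The singular factor of $\mathcal L$ is therefore of the form $\bar t^{\,\theta(N)}Z't^N$. Being single-valued, it equals $Z'|t|^{2N}$.
\end{proof}

\section{Linear independence in bounded weight}\label{heights}
We keep the notation of Section~\ref{motivic}. Sums over $v$ run over the places of $F$.
For $i\ne j$ we have
\begin{equation}\label{diff}
\sum_v\bigl|\log|\alpha_i-\alpha_j|_v\bigr|=2h(\alpha_i-\alpha_j)\le2\eta .
\end{equation}
The aim of this section is the following statement.

\begin{proposition}\label{bounded}
If \eqref{cond} holds, then $\kappa(\fu_n)=\ff_n$ for $1\le n\le r$.
\end{proposition}

We begin with an inequality between heights.

\begin{lemma}\label{height}
For every $c\in\R^{m+1}$,
\[
\sum_v\Bigl|\sum_{i=0}^mc_i\log|\beta-\alpha_i|_v\Bigr|\ge\bigl(h(\beta)-(m+1)\eta-\log2\bigr)\sum_{i=0}^m|c_i| .
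\]
\end{lemma}
\begin{proof}
We may assume $c\ne0$ and $\sum c_i\ge0$.
Put $u_i=\beta-\alpha_i$, and add an index $\infty$ with $u_\infty=1$ and $c_\infty=-\sum c_i\le0$.
Let $J_+$ and $J_-$ be the sets of indices with $c_i>0$ and $c_i<0$, and put $D=\sum_{J_+}|c_i|=\sum_{J_-}|c_i|$.
By the product formula, the left side equals $2\sum_v\max(A_v^+,A_v^-)$, where $A_v^\pm=\sum_{J_\pm}|c_i|\log|u_i|_v$.

For $i\in J_+$ and $j\in J_-$, put
\[
\lambda_{ij,v}=h_v(\al)+h_v(2)-\log|\alpha_i-\alpha_j|_v,
\]
where $\alpha_i-\alpha_\infty$ is read as $1$.
Then $\lambda_{ij,v}\ge0$ and $\sum_v\lambda_{ij,v}=\eta$, and the triangle inequality gives
\begin{equation}\label{pair}
\log\max(|u_i|_v,|u_j|_v)\ge h_v(\al)-\lambda_{ij,v}.
\end{equation}
We claim that
\[
\max(A_v^+,A_v^-)\ge D\bigl(h_v(\beta)-h_v(2)\bigr)-\sum_{i\in J_+,\,j\in J_-}\max(|c_i|,|c_j|)\lambda_{ij,v}.
\]
If $h_v(\beta)-h_v(2)>h_v(\al)$, then $\log|u_i|_v\ge h_v(\beta)-h_v(2)$ for $i\in J_+$, and the claim holds.
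Otherwise, choose $l\in J_+\cup J_-$ with $|u_l|_v$ minimal, and apply \eqref{pair} to $l$ and each index of the opposite sign. This gives the claim again.

Since $\sum_{j\in J_-}\min(|c_i|,|c_j|)\ge|c_i|$ for $i\in J_+$, we have
\[
\sum_{i\in J_+,\,j\in J_-}\max(|c_i|,|c_j|)\le D(\#J_++\#J_--1)\le D(m+1).
\]
We conclude by summing the claim over $v$ and using $2D\ge\sum_{i=0}^m|c_i|$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{bounded}}]
We first show that $\fu_1\cdot T_{n-1}$ spans $T_n$ for $1\le n\le r$.
Suppose that a tensor $\Phi\ne0$ of degree $n$ annihilates it.
Let $\|\Phi\|$ be the sum of the absolute values of its coefficients in the words $\omega_{i_1}\cdots\omega_{i_n}$.
For every monomial $p\in T_{n-1}$ and for $\nu_v=\log|\cdot|_v$, (M3) gives
\[
\sum_i\pr{\Phi,pe_i}\log|\beta-\alpha_i|_v=-\pr{\Phi,\delta_{\nu_v}(p)}.
\]
Take absolute values and sum over $v$ and $p$.
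By Lemma~\ref{height}, the left side contributes at least $(h(\beta)-(m+1)\eta-\log2)\|\Phi\|$.
On the right, a monomial of degree $n$ occurs in $\delta_\nu(p)$ only when $p$ is obtained by deleting one letter of an adjacent pair $e_ie_j$ with $i\ne j$.
Each of these at most $2(n-1)$ deletions contributes $\pm\nu(\alpha_i-\alpha_j)$.
By \eqref{diff}, the right side contributes at most $4(n-1)\eta\|\Phi\|$. This contradicts \eqref{cond}.

Thus the $\fu$-module generated by $1$ contains $T_n$ for $n\le r$.
The annihilator of $1$ in $\fu$ is $\ker\kappa$, so the Poincar\'e--Birkhoff--Witt theorem gives
\[
\dim\mathrm{Sym}(\kappa(\fu))_n\ge\dim T_n=\dim\mathrm{Sym}(\ff)_n .
\]
As $\kappa(\fu)\subset\ff$, this forces $\kappa(\fu_n)=\ff_n$.
\end{proof}

\section{Linear independence in all weights}\label{allweights}
Put
\[
\fn=\{\kappa(\sigma)\mid\sigma\in\fu,\ \delta_\sigma=0\},
\]
a graded subspace of $\ff$.
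We call $\beta$ \emph{exceptional} if $\fn$ does not contain $\ff_{\ge2}$.

\begin{proposition}\label{all}
Only finitely many $\beta\in X(\Qb)$ are exceptional.
\end{proposition}

\subsection{Multiplicative relations}
The formula $\Theta_g(y)=\gamma(g)^{-1}\theta_g(y)\gamma(g)$ defines an action of $U_F(\C)$ by automorphisms of $\widehat\ff$.
Its derivative is $D_\sigma y=\delta_\sigma y+[y,\kappa(\sigma)]$.
If $\delta_{\sigma'}=0$, then $\delta_{[\sigma,\sigma']}=0$ and $\kappa([\sigma,\sigma'])=D_\sigma\kappa(\sigma')$.
Hence $\fn$ is a Lie subalgebra, and $\widehat\fn$ is stable under every $\Theta_g$.

Let $R$ be the space of $c\in\Q^{m+1}$ such that $\prod(\beta-\alpha_i)^{c_i}$ lies in the span of the $\alpha_i-\alpha_j$ in $F^\times\otimes\Q$.
Applying (M3) to the $\nu$ which vanish on these differences, we get $\fn_1\supset R^\perp$.
If $R=0$, then $\fn=\ff$ and $\beta$ is not exceptional.

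Maurin's theorem \cite{Ma} states that an irreducible curve in $\mathbb G_m^N$ over $\Qb$, contained in no proper algebraic subgroup, has finite intersection with the union of all algebraic subgroups of codimension two.
Apply it to the curve $(z-\alpha_0,\dots,z-\alpha_m,\xi_1,\dots,\xi_l)$, where the $\xi_j$ form a maximal multiplicatively independent set of differences $\alpha_i-\alpha_{i'}$.
It shows that $\dim R\ge2$ for only finitely many $\beta$.

We therefore consider an exceptional $\beta$ with $\dim R=1$.
Let $c$ be a vector of Euclidean length one spanning $R\otimes\R$.
Since $\fn\ne\ff$, we have $\fn_1=c^\perp$.

\begin{lemma}\label{structure}
There are $k\ge1$ and a unit vector $\phi\in\R^{m+1}$ orthogonal to $c$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The word $\phi c^k$ vanishes on $\fn$.
\item[\rm(ii)] For $g\in U_F(\C)$ and $1\le j\le k$, there is $b_j(g)\in\C$ such that $\pr{\phi c^j,\Theta_g(e_i)}=b_j(g)c_i$ for all $i$.
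\end{enumerate}
\end{lemma}
\begin{proof}
Put $\fa=\fn_1\oplus\ff_{\ge2}$, an ideal containing $\fn$.
Every word $c^l$ vanishes on $\fa$, and vanishes on $\ff$ if $l\ge2$. Therefore
\begin{equation}\label{bracket}
\pr{\phi c^{j+1},[y,y']}=\pr{\phi c^j,y}\pr{c,y'}\qquad(y\in\widehat\fa,\ y'\in\widehat\ff,\ j\ge0)
\end{equation}
for any $\phi$. Choose $x\in\ff_1$ with $\pr{c,x}=1$, and write $\rho(y)=[y,x]$.

Let $k\ge1$ be minimal with $\fn_{k+1}\ne\ff_{k+1}$.
Then $\fn_l=\fa_l$ for $l\le k$, so $\fn_{k+1}\supset[\fa,\fa]_{k+1}$.
Expanding in left-normed brackets gives $\ff_{k+1}=[\fa,\fa]_{k+1}+\rho^k(\fn_1)$.
By \eqref{bracket}, the word $\phi c^k$ vanishes on $[\fa,\fa]$ and takes the value $\pr{\phi,y}$ on $\rho^k(y)$ for $y\in\fn_1$.
Hence a nonzero linear form on $\ff_{k+1}/\fn_{k+1}$ is given by $\phi c^k$ for some $\phi\ne0$ orthogonal to $c$. This proves (i).

Let $y\in\fn_1$ and $1\le j\le k$. Then $\rho^{k-j}(y)\in\fn$.
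Since $\pr{c,\Theta_g(x)}=1$, equation \eqref{bracket} and (i) give
\[
\pr{\phi c^j,\Theta_g(y)}=\pr{\phi c^k,\Theta_g(\rho^{k-j}y)}=0 .
\]
A linear form on $\ff_1$ which vanishes on $c^\perp$ is a multiple of $c$, and (ii) follows.
\end{proof}

For any orthonormal pair $(c,\phi)$ and any $\nu:K^\times\to\R$, define $\tau(\nu)\in\R^{m+1}$ and two real numbers by
\[
\tau_i(\nu)=\sum_{j\ne i}(c_i\phi_j-\phi_ic_j)\nu(\alpha_i-\alpha_j),\qquad a(\nu)=-\phi\cdot\tau(\nu),\qquad b(\nu)=c\cdot\tau(\nu).
\]
We also define two harmonic functions on $X(\C)$:
\[
A(z)=\sum c_i\log|z-\alpha_i|-a(\log|\cdot|),\qquad B(z)=\sum\phi_i\log|z-\alpha_i|-b(\log|\cdot|).
\]

Return to the pair of Lemma~\ref{structure}, and let $g$ have degree one part $\nu\in\fu_1$.
By (M3), we have $D_\nu e_i=\sum_{j\ne i}(\nu(\alpha_i-\alpha_j)-\nu(\beta-\alpha_j))[e_j,e_i]$.
The case $j=1$ of (ii) therefore gives
\begin{gather}
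\tau(\nu)=b(\nu)c-a(\nu)\phi,\label{tame}\\
a(\nu)=\sum c_i\nu(\beta-\alpha_i),\qquad b(\nu)=b_1(g)+\sum\phi_i\nu(\beta-\alpha_i).\label{ab}
\end{gather}
By definition, $a(\nu)=\sum_{i\ne j}t_{ij}\nu(\alpha_i-\alpha_j)$ with $t_{ij}=\phi_i(\phi_ic_j-c_i\phi_j)$, and $|t_{ij}|\le1$.
Lemma~\ref{height}, \eqref{diff} and \eqref{ab} now yield
\begin{equation}\label{hbound}
h(\beta)\le(2m+1)(m+1)\eta+\log2 .
\end{equation}

\subsection{Galois conjugates}
The next lemma is where the dependence on the weight disappears.

\begin{lemma}\label{rolle}
There is an integer $N$, depending only on $m$, such that $B(\beta')=0$ for all but at most $N$ of the conjugates $\beta'$ of $\beta$ over $K$.
\end{lemma}
\begin{proof}
Let $s=s_{\mathrm{id}}$ as in Lemma~\ref{sv}, and put
\[
\mathcal M(z)=\mathcal L(\beta)^{-1}\mathcal L(z),\qquad \psi_j(z)=\pr{\phi c^j,\mathcal M(z)}\quad(0\le j\le k).
\]
Then $d\mathcal M=\mathcal M\Omega+\Theta_s(\overline\Omega)\mathcal M$.
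By \eqref{ab}, we have $\pr{c^l,\mathcal M}=(2A)^l/l!$ and $\psi_0-b_1(s)=2B$.

Let $\beta'=\iota\beta$. The element $g=s_\iota s^{-1}$ satisfies $\theta_g=1$.
Hence $\mathcal M(\beta')=\gamma(g)=\exp y$ with $y\in\widehat\fn$.
As every $c^l$ vanishes on $y$, we have $\pr{\phi c^k,\exp y}=\pr{\phi c^k,y}$. Lemma~\ref{structure}~(i) gives
\begin{equation}\label{zeros}
A(\beta')=0,\qquad \psi_k(\beta')=0 .
\end{equation}

Let $\Gamma$ be the closure of $\{A=0\}$ in $\mathbb P^1(\C)$.
Since $c$ is proportional to an integer vector, $\Gamma$ is the inverse image of a circle under a rational function.
Orient it by increasing $\vartheta=\sum c_i\arg(z-\alpha_i)$.
At each point there are as many incoming as outgoing branches.
So $\Gamma$ is a union of finitely many closed circuits parametrized by $\vartheta$, which cover it exactly once away from the critical points of that function.
Along $\Gamma$, the form $\sum c_i\omega_i$ equals $\sqrt{-1}\,d\vartheta$, and $\pr{c^l,\mathcal M}=0$ for $l\ge1$.
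The differential equation and Lemma~\ref{structure}~(ii) give
\begin{equation}\label{ode}
d\psi_j=\sqrt{-1}\,\bigl(\psi_{j-1}-b_j(s)\bigr)\,d\vartheta\qquad(1\le j\le k).
\end{equation}
Suppose that a puncture lies on $\Gamma$. Near it, $\psi_j=P_j(\log|t|)+o(1)$ for a polynomial $P_j$, by Lemma~\ref{sv}.
The right side of \eqref{ode} is integrable there, so $P_j$ is constant for $j\ge1$.
Thus $\psi_1,\dots,\psi_k$ are continuous on every circuit.

Fix a circuit, regarded as a circle with coordinate $\vartheta$.
For a real function $u$ defined on it outside a finite set, let $S(u)$ be the number of its cyclic sign changes.
If $u$ is continuous, and of class $C^1$ outside a finite set, the mean value theorem gives $S(u-\lambda)\le S(u')$ for every constant $\lambda$.
Put $u_j=\mathrm{Re}\,(\sqrt{-1}^{\,-j}\psi_j)$.
By \eqref{ode}, each $u_j'-u_{j-1}$ is constant and $u_1'=2B$. Hence
\[
S(u_k')\le S(u_{k-1}')\le\dots\le S(u_1')=S(B).
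\]

The conjugates on the circuit cut it into arcs, and $u_k$ vanishes at their ends by \eqref{zeros}.
On an arc where $u_k$ is not identically zero, $u_k'$ takes both signs. So there are at most $S(B)$ such arcs.
On any other arc, $2B=u_k^{(k)}=0$, and $B$ vanishes at its initial point.
The number of conjugates with $B(\beta')\ne0$ is therefore at most the sum of $S(B)$ over the circuits.

This sum is at most twice the number of connected components of
\[
\Bigl\{z\in X(\C)\Bigm| A(z)=0,\ B(z)>0,\ \sum\frac{c_i}{z-\alpha_i}\ne0\Bigr\}.
\]
For fixed $m$, these sets belong to one family definable in the real exponential field.
That structure is o-minimal \cite{Wi}, so the number of components is bounded in terms of $m$.
\end{proof}

\begin{lemma}\label{maximum}
Let $(c,\phi)$ be any orthonormal pair satisfying \eqref{tame} for $\nu=\log|\cdot|$.
Then $B$ does not vanish identically on $\{z\in X(\C)\mid A(z)=0\}$.
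\end{lemma}
\begin{proof}
Suppose that it does. Put $\alpha_\infty=\infty$, $c_\infty=-\sum c_i$ and $\phi_\infty=-\sum\phi_i$.
In a local parameter $t$ at $\alpha_i$, the functions $A-c_i\log|t|$ and $B-\phi_i\log|t|$ are harmonic. Moreover
\begin{equation}\label{limit}
\lim_{z\to\alpha_i}\bigl(c_iB(z)-\phi_iA(z)\bigr)=0 .
\end{equation}
For finite $i$, this is the $i$th coordinate of \eqref{tame}. For $i=\infty$, it follows by summing the coordinates, since $\sum\tau_i=0$.

If $c_i=0$, then $\phi_i=0$.
Indeed, this follows from \eqref{limit} when $A(\alpha_i)\ne0$. When $A(\alpha_i)=0$, the zeros of $A$, and hence those of $B$, accumulate at $\alpha_i$.

Let $\lambda$ be the maximum of $\phi_i/c_i$ over the indices with $c_i>0$, attained at $i=l$, and put $W=B-\lambda A$.
On the open set $\{A<0\}\subset\mathbb P^1(\C)$, the function $W$ is superharmonic, and it vanishes on the boundary. So $W\ge0$ there.
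At the interior point $\alpha_l$, it is harmonic and vanishes by \eqref{limit}.
By the minimum principle, $W$ vanishes near $\alpha_l$, and hence everywhere.
This gives $\phi=\lambda c$, a contradiction.
\end{proof}

We use equidistribution in the following form, which follows from \cite[Theorem~3.1]{Yu} and the inequality of successive minima in \cite{Zh}.
Let $h^*$ be the height of a semipositive adelic metric on $\mathcal O(1)$ over $\mathbb P^1_K$, and assume $h^*\ge0$.
If distinct points $\beta_l$ satisfy $h^*(\beta_l)\to0$, then their conjugates over $K$ equidistribute in $\mathbb P^1(\C)$ for the curvature measure.

\begin{proof}[\textbf{Proof of Proposition~\ref{all}}]
Suppose that there are infinitely many distinct exceptional points $\beta_l$. We may assume $\dim R=1$ for each of them.
Their heights are bounded by \eqref{hbound}, so their degrees tend to infinity.
After passing to a subsequence, the pairs given by Lemma~\ref{structure} converge to an orthonormal pair $(c,\phi)$.
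From now on, $a$, $t_{ij}$, $A$ and $B$ refer to this limit. It satisfies \eqref{tame} for $\nu=\log|\cdot|$.

Let $d$ be the larger of $\sum_{c_i>0}|c_i|$ and $\sum_{c_i<0}|c_i|$, where $0\le i\le m$. For each place $v$, put
\[
p_v(z)=\frac1d\max\Bigl\{\sum_{c_i>0}c_i\log|z-\alpha_i|_v,\ \sum_{c_i<0}|c_i|\log|z-\alpha_i|_v+a(\log|\cdot|_v)\Bigr\}.
\]
For almost all $v$ this equals $h_v(z)$, and the $p_v$ define an adelic metric on $\mathcal O(1)$.
If the $c_i$ and $t_{ij}$ are rational, a power of this metric is the pullback of the standard metric by a rational function.
In general, approximate the $c_i$ and $t_{ij}$ by rational numbers, keeping the sign (possibly zero) of each $c_i$ and of $\sum c_i$.
The metrics converge uniformly, so ours is semipositive.

By the product formula, its height $h^*$ is nonnegative, and for $z\in X(\Qb)$ we have
\[
2d\,h^*(z)=\sum_v\Bigl|\sum c_i\log|z-\alpha_i|_v-a(\log|\cdot|_v)\Bigr|,
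\]
where $v$ runs over the places of $K(z)$.
The same expression formed with the pair attached to $\beta_l$ vanishes at $\beta_l$, by \eqref{ab}.
Since $h(\beta_l)$ is bounded, it follows that $h^*(\beta_l)\to0$.

On $X(\C)$, the curvature measure is a positive multiple of the Laplacian of $\max(A,0)$.
Its support contains every zero $z_0$ of the nonconstant harmonic function $A$.
So the number of conjugates of $\beta_l$ in any neighbourhood of $z_0$ tends to infinity.
By Lemma~\ref{rolle}, the function $B_l$ attached to $\beta_l$ vanishes at one of them for large $l$.
As $B_l\to B$ locally uniformly, we get $B(z_0)=0$. This contradicts Lemma~\ref{maximum}.
\end{proof}

\begin{remark}
The exceptional points lying in $K$ itself have effectively bounded height.
Let $S$ consist of the infinite places and the places where some $\alpha_i-\alpha_j$ is not a unit.
If $\beta$ reduces to $\alpha_i$, or to $\infty$, at a place outside $S$, then the form $c_i$, or $\sum c_i$, vanishes on $R$.
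So if $\dim R\ge2$, then $\beta$ avoids three punctures outside $S$ and solves an $S$-unit equation, for which effective bounds are known \cite{EG}.
If $\dim R=1$, we have \eqref{hbound}.
\end{remark}

\section{Interpolation determinants for multiple polylogarithms}\label{determinants}
This section and the next are independent of Sections~\ref{heights} and~\ref{allweights}, and use no motives.
Let $\beta\in K$ satisfy $|\beta|_{v_0}>H_{v_0}(\al)$.
We assume that
\begin{equation}\label{relation}
I(\Phi)(\beta)=0\quad\text{in }K_{v_0},
\end{equation}
where $\Phi\ne0$ is an $\mathcal O_K$-linear combination of admissible words of length at most $r$, the empty word included.

For a combination $\Psi$ of words in the $x_i$ and a word $u$, we obtain $\Psi u^{-1}$ by deleting $u$ from the end of each word that ends in $u$ and discarding the other words.
Let $E(\Psi)$ be the $K$-span of all $\Psi u^{-1}$. The following is the usual bound for the Hankel rank of a noncommutative polynomial.

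\begin{lemma}\label{hankel}
We have $\dim E(\Phi)\le\mu$. If $\Psi$ is any combination of words of length at most $l$, then $\dim E(\Psi)\le4(m+1)^{\lfloor l/2\rfloor}$.
\end{lemma}
\begin{proof}
There are $((m+1)^{\lceil r/2\rceil}-1)/m$ words $u$ of length less than $\lceil r/2\rceil$.
For every other $u$, the element $\Phi u^{-1}$ is a combination of the $(m+1)^{\lfloor r/2\rfloor}$ admissible words of length at most $\lfloor r/2\rfloor$.
The same count with all words proves the second assertion.
\end{proof}

Choose a basis $\Phi_1,\dots,\Phi_e$ of $E(\Phi)$ among the $\Phi u^{-1}$.
The series $I(\Phi_1),\dots,I(\Phi_e)$ are linearly independent over $K(z)$ (see \cite[Proposition~7.1]{Ka}), and they solve a first order linear differential system over $K(z)$.
Put
\[
\mathcal D_j=\frac1{j!}\prod_{i=0}^m(z-\alpha_i)^j\,\partial_z^j,\qquad d_j=\mathrm{lcm}(1,\dots,j).
\]
Expanding the path composition formula $I(\Phi)(z+t)=\sum_uI(\Phi u^{-1})(z)\int_z^{z+t}u$ in powers of $t$, we find
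\begin{equation}\label{Dj}
\mathcal D_jI(\Phi)=\sum_uP_{j,u}\,I(\Phi u^{-1}),
\end{equation}
where $P_{j,u}$ is a homogeneous polynomial of degree $mj$ in $z$ and $\al$, with coefficients in $d_j^{-r}\Z$.

Fix $0<\varepsilon\le1/m$. For a large integer $n$, put $k=\lfloor\varepsilon n\rfloor$, and consider the Laurent series in $1/z$
\begin{equation}\label{rows}
z^iI(\Phi_l)\quad(0\le i<n,\ 1\le l\le e),\qquad G_j=\mathcal D_j\Bigl(\frac{I(\Phi)}{z-\beta}\Bigr)\quad(0\le j<k).
\end{equation}

\begin{lemma}\label{nonzero}
There is a constant $c_1$ independent of $n$ such that, with $L=(\mu-1)n+\mu k+c_1$, the matrix of the coefficients of $z^{n-1},\dots,z^{-L}$ in the series \eqref{rows} has a nonzero minor $\Delta$ of size $en+k$.
\end{lemma}
\begin{proof}
By \eqref{Dj} and the Leibniz rule, the coordinates of $G_j$ in the basis $I(\Phi_l)$ are rational functions of degree less than $mj\le n$.
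Their only finite pole is $\beta$, and the largest order of this pole is exactly $j+1$.
So a nontrivial combination of the series \eqref{rows} has the form $(z-\beta)^{-k}\sum_lP_lI(\Phi_l)$, with polynomials $P_l$ of degree less than $n+k$, not all zero.

Shidlovskii's lemma \cite{Sh}, in the variable $1/z$, states that a nonzero sum $\sum_lP_lI(\Phi_l)$ with $\deg P_l\le D$ vanishes at infinity to order at most $(e-1)D+c_1$, where $c_1$ is independent of $D$.
As $e\le\mu$, our combination vanishes to order at most $L$.
\end{proof}

\section{Estimates}\label{estimates}
We keep the notation of Section~\ref{determinants}.
The constants implied by $O(\cdot)$ are absolute, and $n$ is large in terms of all the other data.
Put $Q=3\mu n$, so that $L+n\le Q$. The matrix has at most $2\mu n$ rows.

\begin{proposition}\label{small}
We have $\log|\Delta|_{v_0}\le-k(n-mk)h_{v_0}(\beta)+O(\mu^2n^2\eta)$.
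\end{proposition}
\begin{proof}
Replace $G_j$ by
\[
\widetilde G_j=\mathcal D_j\Bigl((z/\beta)^{n-mk}\frac{I(\Phi)}{z-\beta}\Bigr).
\]
The quotient $((z/\beta)^{n-mk}-1)/(z-\beta)$ is a polynomial of degree less than $n-mk$.
By \eqref{Dj}, the difference $\widetilde G_j-G_j$ is a combination of the rows $z^iI(\Phi_l)$. So $\Delta$ is unchanged.

Let $|\cdot|$ be the ordinary absolute value at $v_0$ if $v_0$ is infinite, and $|\cdot|_{v_0}$ otherwise. Put $H=\max(1,|\alpha_1|,\dots,|\alpha_m|)$.
By \eqref{relation}, the series $I(\Phi)/(z-\beta)$ converges for $|z|>H$.
Cauchy's inequalities on the annulus $2H\le|z|\le6H$ bound the entries of the rows $\widetilde G_j$ by $|\beta|^{-(n-mk)}(2H)^{O(\mu n)}$, and the other entries by $(2H)^{O(\mu n)}$.
Expanding the determinant proves the assertion.
\end{proof}

\begin{proposition}\label{other}
We have
\[
\sum_{v\ne v_0}\log|\Delta|_v\le k(L+mk)\bigl(h(\beta)-h_{v_0}(\beta)\bigr)+O(\mu^2n^2\eta).
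\]
\end{proposition}
\begin{proof}
\textbf{Case 1}: $v$ is infinite.
Define $|\cdot|$ and $H$ as above, and put $H'=\max(H,|\beta|)$.
Cauchy's inequalities on $2H'\le|z|\le6H'$ bound the entries of the rows $G_j$ by $2^{O(\mu n)}H'^{\,L+mk}$. The other entries are at most $(2H)^{O(\mu n)}$.
Hence
\[
\log|\Delta|_v\le k(L+mk)h_v(\beta)+O(\mu^2n^2)\bigl(h_v(\al)+h_v(2)\bigr).
\]

\textbf{Case 2}: $v$ lies above a prime $p$.
Divide each row $z^iI(\Phi_l)$ by an element of absolute value $H_v(\al)^Q$.
Divide each row $G_j$ by an element of absolute value $|d_k|_v^{-r}H_v(\al)^QH_v(\beta)^{L+mk}$.
Since $rk\log d_k=O(\mu^2n^2)$, the contribution of these factors is within the stated bound.
By \eqref{Dj}, every entry of the resulting matrix $\mathcal N$ is a $v$-integral combination of the numbers $1/(n_1^{s_1}n_2^{s_2}\cdots)$ in \eqref{series}, with all $n_i\le Q$.
It remains to show that $\sum_v\log|\det\mathcal N|_v\le O(\mu^2n^2)$.

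The entries are at most $|d_Q|_v^{-r}$. Thus the primes $p>Q$ contribute nothing positive, and the primes $p\le\sqrt Q$ contribute $o(n^2)$.
Let $\sqrt Q<p\le Q$ and $1\le j\le r$.
Call a term of \eqref{series} \emph{large} if some $n_i$ is divisible by $p$ and the last such $i$ satisfies $s_1+\dots+s_i\ge j$.
Write $\mathcal N=\mathcal N'+\mathcal N''$, where $\mathcal N'$ is obtained by keeping only the large terms in each series $I(w)$.
The entries of $\mathcal N''$ are at most $|p|_v^{-(j-1)}$.

We bound the rank of $\mathcal N'$.
For $t\ge1$, let $y_t(w')$ be the coefficient of $z^{-tp}$ in $I(w')$ if $w'$ is admissible of length at least $j$, and zero otherwise.
Put
\[
\Lambda_t(w)=\sum_{w=w'w''}y_t(w')\,w''.
\]
Cut each large term at its last index $n_i=tp$ divisible by $p$.
The large part of $I(w)$ then takes the form $\sum_tJ_t(\Lambda_tw)$.
Here $J_t$ is a linear map with values in $z^{-tp}K[[1/z]]$. On an admissible word it is the remaining sum, over indices greater than $tp$ and prime to $p$, and on other words it is zero.
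Only the $t\le Q/p$ affect $\mathcal N'$.

The map $\Lambda_t$ commutes with $\Psi\mapsto\Psi u^{-1}$. So it sends $E(\Phi)$ onto $E(\Lambda_t\Phi)$, and the words of $\Lambda_t\Phi$ have length at most $r-j$.
Lemma~\ref{hankel} gives
\[
\operatorname{rank}\mathcal N'\le\frac Qp\Bigl(4(m+1)^{\lfloor(r-j)/2\rfloor}n+k\Bigr)\le8\mu n\,2^{-j/2}\,\frac Qp .
\]
The number of elementary divisors of $\mathcal N$ of absolute value greater than $|p|_v^{-(j-1)}$ is at most this rank, and at most $2\mu n$.
It is therefore at most the geometric mean $4\mu n\,2^{-j/4}\sqrt{Q/p}$ of the two bounds.
Summing over $j$, we obtain
\[
\log|\det\mathcal N|_v\le O\bigl(\mu n\sqrt{Q/p}\,\bigr)\log|p|_v^{-1}.
\]
Chebyshev's estimate $\sum_{p\le Q}p^{-1/2}\log p=O(\sqrt Q)$ completes the proof.
\end{proof}

\section{Proof of the main theorems}\label{proofs}
We first note that (a) of Theorem~\ref{main} holds if $h(\beta)>(m+1)\eta+\log2$.
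Indeed, a rational relation among the logarithms would give $\prod(\beta-\alpha_i)^{c_i}=1$ for some nonzero $c\in\Z^{m+1}$, contrary to Lemma~\ref{height}.

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $\mathcal E$ be the set of exceptional points, which is finite by Proposition~\ref{all}.
Outside $\mathcal E$, we have $\kappa(\fu_n)=\ff_n$ for every $n\ge2$.
Proposition~\ref{transfer} with $r=\infty$ shows that (a) implies (b), and the converse is clear.
The last assertion follows from the note above and the finiteness of $\mathcal E$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{explicit}}]
Condition \eqref{cond} implies $\beta\in X(\Qb)$ and, by the note above, condition (a).
We conclude by Propositions~\ref{bounded} and~\ref{transfer}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
We have $\Li_s(\alpha_i/z)=I(x_ix_0^{s-1})$, and $x_ix_0^{s-1}$ is a Lyndon word.
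Both assertions thus follow from Proposition~\ref{transfer}, whose hypotheses were verified in the two preceding proofs.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{local}}]
Write $h=h(\beta)$ and $h_0=h_{v_0}(\beta)$, and suppose that a relation \eqref{relation} holds.
Put $\varepsilon=\mu\sqrt{\eta/(mh)}$.
If $C\ge1$, then \eqref{condv} gives $\mu(h-h_0)<h$ and $\varepsilon<1/m$.

Apply the product formula to the minor $\Delta$ of Lemma~\ref{nonzero}, and use Propositions~\ref{small} and~\ref{other}.
Dividing by $kn$ and letting $n\to\infty$, we obtain
\[
(1-m\varepsilon)h_0\le(\mu-1+\mu\varepsilon+m\varepsilon)(h-h_0)+C_0\mu^2\eta/\varepsilon
\]
for an effective absolute constant $C_0$. Hence
\[
\mu h_0-(\mu-1)h\le(m+1)\varepsilon h+C_0\mu^2\eta/\varepsilon\le(C_0+2)\,\mu\sqrt{m\eta h}.
\]
This contradicts \eqref{condv} with $C=C_0+2$.
\end{proof}

\section{Appendix: examples of relations}\label{examples}
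\begin{example}
Let $m=1$, $\alpha_1=1$ and $\beta=2$. Then $\Li_1(1/2)=\log2\ne0$, so (a) holds.
By the formulas of Euler and Landen, the four values of weight three lie in the $\Q$-span of $\log^32$, $\pi^2\log2$ and $\zeta(3)$, so (b) fails.
Thus the set $\mathcal E$ is needed in Theorem~\ref{main}.
\end{example}

\begin{example}
Let $m\ge2$, and let $\alpha_1,\alpha_2$ be real.
The function $\Li_1(\alpha_1/z)/\Li_1(\alpha_2/z)$ is real and nonconstant for large real $z$, so it takes rational values at infinitely many points.
Each such point solves a nontrivial equation $(1-\alpha_1/z)^a=(1-\alpha_2/z)^b$ with $a,b\in\Z$, and is therefore algebraic.
Thus (a) can fail for infinitely many $\beta$.
\end{example}

\begin{example}
Let $m\ge2$, let $\beta$ be a large integer, and let $\alpha_1,\dots,\alpha_m$ be the roots of $z^m+z-\beta$.
Then $|\alpha_i|\sim\beta^{1/m}$ and $\prod(1-\alpha_i/\beta)=1$, so $\sum_i\Li_1(\alpha_i/\beta)=0$.
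Here $h(\beta)=m\,h(\al)+o(1)$ as $\beta\to\infty$.
Hence the coefficient $m+4r-3$ in \eqref{cond} cannot be replaced by a number smaller than $m$.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{An} Y.~Andr\'e, \emph{$G$-functions and geometry}, Vieweg, 1989.
\bibitem{Bo} E.~Bombieri, \emph{On $G$-functions}, in Recent progress in analytic number theory, Vol.~2, Academic Press, 1981, 1--67.
\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), 1119--1140.
\bibitem{Br1} F.~Brown, \emph{Polylogarithmes multiples uniformes en une variable}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 527--532.
\bibitem{Br2} F.~Brown, \emph{Notes on motivic periods}, Commun. Number Theory Phys. \textbf{11} (2017), 557--655.
\bibitem{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The linear independence of $1$, $\zeta(2)$, and $L(2,\chi_{-3})$}, arXiv:2408.15403.
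\bibitem{DHK} S.~David, N.~Hirata-Kohno and M.~Kawashima, \emph{Can polylogarithms at algebraic points be linearly independent?}, Mosc. J. Comb. Number Theory \textbf{9} (2020), 389--406.
\bibitem{DG} P.~Deligne and A.~B.~Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{38} (2005), 1--56.
\bibitem{DM} L.~DeMarco and N.~M.~Mavraki, \emph{Elliptic surfaces and intersections of adelic $\R$-divisors}, J. Eur. Math. Soc. \textbf{26} (2024).
\bibitem{EG} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.
\bibitem{Goel} Goel, \emph{Grothendieck's (1966) period conjecture holds for mixed Tate motives over every number field}, preprint, 2026, Hexagon 2612.01575v1.
\bibitem{Gon} A.~B.~Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.
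\bibitem{Ha} M.~Hata, \emph{On the linear independence of the values of polylogarithmic functions}, J. Math. Pures Appl. \textbf{69} (1990), 133--173.
\bibitem{Ka} M.~Kawashima, \emph{Linear independence of periods related to polylogarithms}, arXiv:2605.17756.
\bibitem{Li} Li Xiang, \emph{Joint algebraic independence of Gamma values, prime logarithms, odd zeta and even beta values}, preprint 2612.21001, December 2026.
\bibitem{Ma} G.~Maurin, \emph{Courbes alg\'ebriques et \'equations multiplicatives}, Math. Ann. \textbf{341} (2008), 789--824.
\bibitem{Ni} E.~M.~Nikishin, \emph{On irrationality of the values of the functions $F(x,s)$}, Mat. Sb. \textbf{109} (1979), 410--417.
\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among periods}, OpenAI Math Release preprint, December 11, 2026.
\bibitem{Orr} M.~Orr, \emph{Explicit height bounds for $G$-functions and unlikely intersections with lines in tori}, arXiv:2607.09565.
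\bibitem{Re} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.
\bibitem{Sh} A.~B.~Shidlovskii, \emph{Transcendental numbers}, de Gruyter, 1989.
\bibitem{So} V.~N.~Sorokin, \emph{On linear independence of values of generalized polylogarithms}, Sb. Math. \textbf{192} (2001), 1225--1239.
\bibitem{Wi} A.~J.~Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.
\bibitem{Yu} X.~Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. \textbf{173} (2008), 603--649.
\bibitem{Zh} S.~Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.
\end{thebibliography}
\end{document}
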